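\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\interior}{\operatorname{int}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\title[Codimension one expansive homeomorphisms]{A Short Proof of the Classification of Codimension One Expansive Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artigue, Brum and Potrie showed that an expansive homeomorphism of a closed manifold of dimension at least three is conjugate to a hyperbolic toral automorphism, provided that its topologically hyperbolic periodic points are dense and one of them has codimension one. We give a short and complete proof. The local product structure comes from the Brouwer degree and a connectedness argument. The torus appears as the closure of an almost periodic flow along the unstable leaves, so no classification theorem for Anosov systems is needed.
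\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a closed connected topological manifold $M$ of dimension $n\geq 2$, with metric $d$. It is \emph{expansive} if there is $\eps>0$ such that $d(f^jx,f^jy)\leq 2\eps$ for all $j\in\Z$ only when $x=y$. We fix such an $f$ and such an $\eps$ throughout.

The basic examples are Anosov diffeomorphisms and pseudo-Anosov maps. By the work of Lewowicz \cite{L} and Hiraide \cite{H2}, on surfaces there are no others up to conjugacy. Vieitez \cite{V1,V2} found that in dimension three, when topologically hyperbolic periodic points are dense, nothing like a pseudo-Anosov singularity can occur, and $f$ is conjugate to a toral automorphism. Artigue, Brum and Potrie \cite{ABP} extended this to every $n\geq3$, assuming that one of the periodic points has codimension one. Their theorem is the analogue for expansive maps of the theorem of Franks and Newhouse \cite{F,N}.

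The proof in \cite{ABP} has three stages. First, linking cycles are used to obtain a local product structure at periodic points. Next, the periodic points near a singularity are partially ordered, and each maximal chain determines a region. The boundaries of these regions are shown to be manifolds, dimension theory shows that the index is constant, and product structures on two regions are glued. Finally, Haefliger's argument and the work of Franks are adapted, in outline, to show that $M$ is a torus, and the conjugacy is taken from \cite{H1}. Gogolev \cite[Theorem 4.3]{G} observed that the last stage can instead be done by adapting Hiraide's short proof \cite{H3} of the Franks--Newhouse theorem. There a holonomy invariant measure gives a global product structure on the universal cover, after which the deck group is analyzed.

We keep the three stages and shorten each. The first becomes a homotopy of the difference map $(a,b)\mapsto a-b$. In the second we only record the components of the complement of one local stable set through which nearby unstable sets leave a ball. The shape of that stable set is never examined, and nothing is ordered or glued. In the third we do not pass to the universal cover. We show that a suitable flow along the unstable leaves has compact closure in the homeomorphism group, and this closure is the torus. Apart from elementary topology, we quote only the Brouwer degree, the Jordan--Brouwer theorem, and the fact that a compact connected abelian group which is a manifold is a torus.

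Several ideas are borrowed. Using separation to force intersections goes back to \cite{L,H2,V1}. From \cite{ABP} we take the deformation onto the axes of a linearizing chart, the remark that an unstable manifold of dimension at least two cannot cross a local stable set, and the reason why singularities are finite in number. Decompositions of a ball into stable continua are studied systematically in \cite{A}. The length in Section \ref{torus} is the measure of Margulis \cite{Mg}, which is also the starting point of \cite{H3}, and the corresponding parametrization of unstable leaves appears in Marcus \cite{Mc}. The proof of Lemma \ref{ap} was suggested by the coding of toral automorphisms by digit expansions along a homoclinic orbit \cite{Ve}. All that we use from these works is proved below.

\subsection{Definitions and statement of results}

For $\eta>0$ put
\[
W^s_\eta(x)=\{y: d(f^jx,f^jy)\leq\eta \text{ for all } j\geq0\},
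\]
and let $W^s(x)$ be the set of $y$ with $d(f^jx,f^jy)\to0$ as $j\to+\infty$. The sets $W^u_\eta(x)$ and $W^u(x)$ are the corresponding ones for $f^{-1}$.

\begin{defi}
A point $p$ of period $l$ is \emph{topologically hyperbolic of index $k$} if, in some chart centered at $p$, the map $f^l$ is $(u,v)\mapsto(u/2,2v)$ near the origin of $\R^k\times\R^{n-k}$. These points form the set $\Per_H^k$, and $\Per_H=\bigcup_k\Per_H^k$.
\end{defi}

\begin{defi}
A \emph{product chart} is an open set $O\subset M$, identified by a homeomorphism with some $\R^k\times\R^{n-k}$, such that for each $y=(u,v)\in O$
\[
W^s_\eps(y)\cap O=\R^k\times\{v\},\qquad W^u_\eps(y)\cap O=\{u\}\times\R^{n-k}.
\]
These sets are the stable and unstable \emph{plaques}. A point is \emph{regular}, or has a \emph{local product structure}, if it lies in a product chart. Otherwise it is \emph{singular}.
\end{defi}

From now on we assume that $\overline{\Per_H}=M$. Then the indices $0$ and $n$ do not occur, since a source or a sink is isolated among periodic points. The three stages are the following theorems.

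\begin{teo}\label{teo1}
Every point of $\Per_H$ is regular, whatever its index. Thus the regular points form an open dense set.
\end{teo}

\begin{teo}\label{teo2}
If $n\geq3$ and $\Per_H^{n-1}\neq\emptyset$, then $\Per_H=\Per_H^{n-1}$ and every point of $M$ is regular.
\end{teo}

\begin{teo}\label{teo3}
If $\Per_H=\Per_H^{n-1}$ and every point of $M$ is regular, then $f$ is conjugate to a hyperbolic automorphism of $\T^n$.
\end{teo}

Together they give the main result of \cite{ABP}.

\begin{cor}\label{main}
Let $f$ be an expansive homeomorphism of a closed connected manifold $M$ of dimension $n\geq3$, with $\overline{\Per_H}=M$. If some point of $\Per_H$ has index $1$ or $n-1$, then $M$ is homeomorphic to $\T^n$ and $f$ is conjugate to a linear Anosov diffeomorphism.
\end{cor}

\begin{proof}
Passing to $f^{-1}$ exchanges the indices $1$ and $n-1$. Now apply Theorems \ref{teo2} and \ref{teo3}.
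\end{proof}

The uniformity of the product structure and the pseudo orbit tracing property, also stated in \cite{ABP}, follow from the conjugacy.

\section{Stable sets and separation}\label{separation}

We begin with a standard consequence of expansivity (see \cite{Ma}). Lemmas \ref{contraction} and \ref{manifold} apply also to $f^{-1}$, and we use them for unstable sets without comment.

\begin{lema}\label{contraction}
For every $\eta>0$ there are $N$ and $\delta>0$ such that, for all $x$ and all $y\in W^s_{2\eps}(x)$,
\begin{enumerate}
\item[(a)] $f^jy\in W^s_\eta(f^jx)$ for $j\geq N$;
\item[(b)] if $d(x,y)<\delta$, then $y\in W^s_\eta(x)$.
\end{enumerate}
\end{lema}

\begin{proof}
If (a) fails, there are $y_i\in W^s_{2\eps}(x_i)$ and $j_i\to\infty$ with $d(f^{j_i}x_i,f^{j_i}y_i)>\eta$. A limit of these pairs consists of two distinct points whose full orbits stay within $2\eps$, which is impossible. Part (b) follows from (a) and the uniform continuity of $f,\dots,f^N$.
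\end{proof}

Fix $\delta$ satisfying (b) with $\eta=\eps$ for both $f$ and $f^{-1}$. Call a set \emph{small} if its diameter is less than $\delta$. The definitions and (b) give three facts.
\begin{enumerate}
\item[(F1)] $W^s_\eps(y)\cap W^u_\eps(z)$ never has more than one point.
\item[(F2)] The relations $y\in W^s_\eps(z)$ and $y\in W^u_\eps(z)$ are closed in $M\times M$. On a small set they are equivalence relations.
\item[(F3)] Near $q\in\Per_H$, the sets $W^s_\eps(q)$ and $W^u_\eps(q)$ coincide with the two coordinate subspaces of a linearizing chart.
\end{enumerate}

\begin{lema}\label{manifold}
If $B$ is a small open set and $q\in\Per_H^k\cap B$, then $W^s_\eps(q)\cap B$ is homeomorphic to an open subset of $\R^k$.
\end{lema}

\begin{proof}
Let $l$ be the period of $q$ and $g$ a linearizing parametrization. The formula $\iota(u)=f^{-lj}g(2^{-j}u,0)$, for $j$ large, defines a continuous injection $\iota\colon\R^k\to M$ with $f^l\iota(u)=\iota(u/2)$. By Lemma \ref{contraction}(a) and (F3), $W^s_\eps(q)\subset\iota(K)$ for some compact ball $K$, and $\iota|_K$ is an embedding. Since $f^{lj+i}\iota(u)=f^i\iota(2^{-j}u)$ for $0\leq i<l$, uniform continuity gives $\iota(u')\in W^s_\eps(\iota(u))$ for all $u'$ close to a given $u$. By (F2), $\iota^{-1}(W^s_\eps(q)\cap B)$ is therefore open.
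\end{proof}

Let $D$ be a small closed ball in a chart of $M$. For $y\in D$, let $S_y$ and $U_y$ be the connected components of $y$ in $W^s_\eps(y)\cap D$ and $W^u_\eps(y)\cap D$. By (F2), each of the two families is a partition of $D$ into continua. These partitions are \emph{upper semicontinuous}: if $y_j\to y$, any Hausdorff limit of the $S_{y_j}$ is a continuum in $W^s_\eps(y)\cap D$ containing $y$, so it lies in $S_y$; likewise for $U_y$. We say that $S_y$ \emph{separates} two connected sets if they lie in different components of $D\setminus S_y$.

For $q\in\Per_H\cap\interior D$, let $S_q^\circ$ and $U_q^\circ$ be the components of $q$ in $W^s_\eps(q)\cap\interior D$ and $W^u_\eps(q)\cap\interior D$. By Lemma \ref{manifold} they are noncompact manifolds. They are closed in $\interior D$, so they accumulate on $\partial D$.

We use the Jordan--Brouwer theorem in the following form. \emph{If a closed subset $S$ of $\R^n$ is a connected $(n-1)$-manifold without boundary, then $\R^n\setminus S$ has two components, and $S$ is the frontier of each.} This is the Alexander duality $\tilde H_0(\R^n\setminus F;\Z_2)\cong\check H^{n-1}_c(F;\Z_2)$ (see \cite[Chapter VIII]{D}), applied to $F=S$ and to the proper closed subsets of $S$.

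\begin{lema}\label{rays}
If $q\in\Per_H^{n-1}\cap\interior D$, then $U_q^\circ\setminus\{q\}$ consists of two rays. Each accumulates on $\partial D$, and $S_q$ separates them.
\end{lema}

\begin{proof}
The set $U_q^\circ$ is homeomorphic to $\R$ and closed in $\interior D$, so both rays accumulate on $\partial D$. They miss $S_q$ by (F1). In a linearizing chart at $q$, the set $S_q^\circ$ cuts a little ball into two halves, and one ray starts in each. Both components of $\interior D\setminus S_q^\circ$ accumulate on $q$, so the two halves, and with them the two rays, lie in different components. Finally, a path joining the rays in $D\setminus S_q$ could be pushed slightly off $\partial D$, and would then join them in $\interior D\setminus S_q^\circ$.
\end{proof}

\section{Local product structure}

To prove that a point is regular it is enough to find intersections.

\begin{lema}\label{criterion}
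Let $V$ be open. If $W^s_\eps(y)\cap W^u_\eps(z)\neq\emptyset$ for all $y,z$ in a dense subset of $V$, then every $x\in V$ is regular.
\end{lema}

\begin{proof}
We may suppose $V$ small. By (F1), (F2) and compactness, the intersection is a single point $[y,z]$ for all $y,z\in V$, it depends continuously on $(y,z)$, and $[x,x]=x$. Choose an open $V_1\subset V$ containing $x$ with $[V_1,V_1]\subset V$. Put $A^s=W^s_\eps(x)\cap V_1$, $A^u=W^u_\eps(x)\cap V_1$ and
\[
O=\{y\in V: [x,y]\in V_1,\ [y,x]\in V_1\}.
\]
Then $O$ is an open neighborhood of $x$, and $y\mapsto([x,y],[y,x])$ is a homeomorphism $O\to A^s\times A^u$ with inverse $(a,b)\mapsto[b,a]$. By (F1) and (F2), it takes local stable sets to horizontal slices and local unstable sets to vertical slices. As $O$ contains a point of $\Per_H$, Lemma \ref{manifold} shows that $A^s$ and $A^u$ are manifolds. Restrict to a ball about $x$ in each factor.
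\end{proof}

By (F3), all points of $\Per_H$ in a product chart $\R^k\times\R^{n-k}$ have index $k$. The regular set is open. It is also invariant: for sufficiently close points the relations in (F2) are preserved by $f$ and $f^{-1}$, so these maps send sufficiently small product charts to product charts.

We recall the properties of the Brouwer degree \cite[Section IV.5]{D}. It is defined for a continuous map from an open subset of $\R^m$ to $\R^m$ with compact zero set, and depends only on the map near that set. It vanishes if there are no zeros, and is $\pm1$ for an open embedding with a zero. It is multiplicative under Cartesian products, and invariant under homotopies whose zeros stay in a compact set. Reparametrizing a connected domain changes at most its sign.

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $p\in\Per_H^k$. Use linearizing coordinates $z=(z_1,z_2)\in\R^k\times\R^{n-k}$ at $p$. Rescale them so that $B=\{|z_1|<1,\ |z_2|<1\}$ is small and (F3) holds on $\overline B$. For $q\in\Per_H\cap B$ put $X_q=W^s_\eps(q)\cap B$ and $Y_q=W^u_\eps(q)\cap B$. These sets are closed in $B$, and Lemma \ref{manifold} identifies them with open subsets of Euclidean spaces of complementary dimensions. By (F2) there is an open neighborhood $V\subset B$ of $p$ such that
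\[
X_q\subset\{|z_2|<1/2\},\qquad Y_q\subset\{|z_1|<1/2\}\qquad\text{for } q\in\Per_H\cap V.
\]
For $q,r\in\Per_H\cap V$ consider the homotopy
\[
F^{qr}_t\colon X_q\times Y_r\to\R^n,\qquad F^{qr}_t(a,b)=(a_1-tb_1,\ ta_2-b_2),\qquad 0\leq t\leq 1.
\]
At a zero, all of $a_1,a_2,b_1,b_2$ have norm at most $1/2$. So the zeros stay in a compact set.

First let $r=q$. The only zero of $F_1^{qq}(a,b)=a-b$ is $(q,q)$. Near it the map reads $g(u,0)-g(0,v)$, where $g$ is a linearizing parametrization at $q$. The homotopy
\[
g(u,-tv)-g(0,(1-t)v)
\]
vanishes only at $u=0$, $v=0$, and ends at the open embedding $g(u,-v)-q$. Hence $\deg F^{qq}_0=\deg F_1^{qq}=\pm1$.

Now $F_0^{qq}$ is the product of the maps $X_q\to\R^k$, $a\mapsto a_1$, and $Y_q\to\R^{n-k}$, $b\mapsto-b_2$. If $q$ did not have index $k$, one of them would have a domain of smaller dimension than its target. That factor could be approximated within $1/4$ by a smooth map omitting $0$, and the straight line homotopy would give $\deg F_0^{qq}=0$. So $q$ has index $k$, and both factors have degree $\pm1$.

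For arbitrary $q,r\in\Per_H\cap V$ it follows that $\deg F_1^{qr}=\deg F_0^{qr}=\pm1$. Thus $F_1^{qr}$ has a zero, that is, $X_q\cap Y_r\neq\emptyset$. Lemma \ref{criterion} applies.
\end{proof}

\section{The codimension one case}

In this section $n\geq3$ and $P=\Per_H^{n-1}$ is nonempty.

\subsection{Sectors and exits}\label{sectors}

Fix $x\in M$ and a small closed ball $D$ centered at $x$, and use the notation of Section \ref{separation}. The components of $D\setminus S_x$ will be called \emph{sectors}. They are open in $D$, and each has a limit point in the connected set $S_x$. Hence $D\setminus C$ is connected for every sector $C$.

The compact set $K=W^u_\eps(x)\cap\partial D$ misses $S_x$. So it meets only finitely many sectors $C_1,\dots,C_m$, and each $K\cap C_i$ is compact. Cover $K\cap C_i$ by finitely many compact convex neighborhoods in $C_i$ and join them by paths in $C_i$. This gives a continuum $E_i\subset C_i$, the \emph{exit} of $C_i$. The set $E=\bigcup E_i$ is a neighborhood of $K$ in $D$. By upper semicontinuity and (F2), $x$ has a connected open neighborhood $V\subset\interior D$ such that
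\begin{equation}\label{exits}
S_y\cap E=\emptyset\quad\text{and}\quad W^u_\eps(y)\cap\partial D\subset\interior_D E\qquad\text{for all }y\in V.
\end{equation}

\begin{lema}\label{cross}
For each $q\in P\cap V$ there are $i\neq j$ such that $U_q$ meets $E_i$ and $E_j$, and $S_q$ separates $E_i$ from $E_j$. If $q\notin S_x$, we can arrange that $q\in C_i$, and then $S_q$ separates $E_i$ from $D\setminus C_i$.
\end{lema}

\begin{proof}
By \eqref{exits}, each of the two rays of Lemma \ref{rays} meets an exit, and the exits miss $S_q$. This proves the first assertion. Suppose $q\notin S_x$. By (F1) one of the rays misses $S_x$, say the one meeting $E_i$. Then $q\in C_i$. Since $S_q$ is connected and disjoint from $S_x$, it lies in $C_i$. So the connected set $D\setminus C_i$ misses $S_q$, and it contains $E_j$.
\end{proof}

\begin{prop}\label{offstable}
All points of $\overline P\setminus S_x$ sufficiently close to $x$ are regular.
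\end{prop}

\begin{proof}
By Lemma \ref{cross}, the sectors that meet $P\cap V$ are among $C_1,\dots,C_m$. In each such sector $C_i$ choose $q_i\in P\cap V$. Let $V'\subset V$ be a connected open neighborhood of $x$ that misses all the $S_{q_i}$. Each point of $(\overline P\cap V')\setminus S_x$ lies in one of these sectors. It therefore suffices to fix one and prove that $V'\cap C_i$ consists of regular points.

We claim that every $r\in\Per_H\cap V'\cap C_i$ belongs to $P$. Otherwise $\dim U_r^\circ\geq2$. By (F1), the set $\Gamma=U_r^\circ\setminus(S_x\cup S_{q_i})$ is obtained from $U_r^\circ$ by removing at most two points, so it is connected. It contains $r$, hence lies in $C_i$. It accumulates on $\partial D$, hence meets $E_i$ by \eqref{exits}. Then $V'\cup\Gamma$ connects $x$ to $E_i$ without meeting $S_{q_i}$, contrary to Lemma \ref{cross}.

So $P$ is dense in $V'\cap C_i$. Let $q,r\in P\cap V'\cap C_i$. By Lemma \ref{cross}, the continuum $U_r$ meets both $E_i$ and $D\setminus C_i$, which $S_q$ separates. Thus $S_q\cap U_r\neq\emptyset$, and Lemma \ref{criterion} applies.
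\end{proof}

\subsection{Constant index}

\begin{prop}\label{finite}
There are only finitely many singular points, and $\Per_H=P$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of singular points in $\overline P$. It is compact and invariant. By Proposition \ref{offstable}, near each of its points $x$ it is contained in $W^s_\eps(x)$. So it is covered by a finite number $N$ of local stable sets. By Lemma \ref{contraction}(a), $\Sigma=f^j\Sigma$ is then covered by $N$ sets of arbitrarily small diameter, and has at most $N$ points.

The set $\overline P\setminus\Sigma$ is closed in the connected set $M\setminus\Sigma$, and it is nonempty by Theorem \ref{teo1}. It is also open, because in a product chart that meets $P$ all points of the dense set $\Per_H$ belong to $P$. Hence $\overline P=M$, and $\Sigma$ is the whole singular set. Each point of $\Per_H$ now shares a product chart with a point of $P$, so it has index $n-1$.
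\end{proof}

\subsection{Absence of singularities}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $x\in M$. By Proposition \ref{finite}, $x$ has a small open neighborhood $B$ such that $B\setminus\{x\}$ is a union of product charts $\R^{n-1}\times\R$. For $y\in B$, the set $W^u_\eps(y)$ meets each such chart in one vertical line or not at all, by (F2). Take $D\subset B$ and $V$ as in Section \ref{sectors}, and put
\[
Y=V\setminus W^u_\eps(x).
\]

Since $n\geq3$, the complement of a line in $\R^n$ is dense and connected. So $Y$ meets every product chart contained in $V\setminus\{x\}$ in a dense connected set. It follows that $Y$ is dense in $V$ and connected. Indeed, given a partition of $Y$ into two nonempty open sets, their relative closures would partition the connected set $V\setminus\{x\}$. (This is the step that fails for pseudo-Anosov maps.)

For $i<j$ let
\[
Z_{ij}=\{y\in Y: U_y\text{ meets both }E_i\text{ and }E_j\}.
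\]
These finitely many sets are closed in $Y$, by upper semicontinuity. They cover $P\cap Y$ by Lemma \ref{cross}, so they cover $Y$. They are also disjoint. Indeed, for $y\in Y$ the set $W^u_\eps(y)\cap B$ misses $x$, so it is a one-dimensional manifold. The continuum $U_y$ lies in it and meets $S_x$ at most once. Thus $U_y\setminus S_x$ has at most two components, and $U_y$ meets at most two sectors.

Consequently $Y=Z_{ij}$ for a single pair $i<j$. Let $q,r\in P\cap Y$. The only exits met by $U_q$ are $E_i$ and $E_j$, so $S_q$ separates them, by Lemma \ref{cross}. The continuum $U_r$ meets both. Hence $S_q\cap U_r\neq\emptyset$, and $x$ is regular by Lemma \ref{criterion}.
\end{proof}

\section{The torus}\label{torus}

Assume the hypotheses of Theorem \ref{teo3}. The product charts $\R^{n-1}\times\R$ define two $f$-invariant topological foliations. By Lemma \ref{contraction}(a), the diameter of the $j$-th image of a chain of $m$ stable plaques, each meeting the next, tends to zero, uniformly over all chains with a given $m$. Conversely, two forward asymptotic points eventually share a plaque. So the stable leaves are the sets $W^s(x)$, and likewise the unstable leaves are the sets $W^u(x)$. No unstable leaf is a circle, since a backward iterate of it would lie in a plaque. By an \emph{arc} we mean a compact nondegenerate interval in an unstable leaf.

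\begin{lema}\label{dense}
The unstable leaf of a periodic point is dense. Every stable leaf is dense, and so meets the interior of every arc.
\end{lema}

\begin{proof}
Let $q$ have period $l$. If $W^u(q)$ meets a product chart $O$, it contains an unstable plaque of $O$, and so meets $W^s(r)$ for every periodic $r\in O$. Iterating by a common period gives $r\in\overline{W^u(q)}$. Hence $O\subset\overline{W^u(q)}$. Thus $\overline{W^u(q)}$ is open and closed, and equals $M$.

Cover $M$ by finitely many product charts, and choose in each a plaque of $W^u(q)$. The union of these plaques meets every stable leaf. So do its images under $f^{-lj}$, which converge to $q$. Therefore the closure of any stable leaf contains all periodic points.
\end{proof}

\subsection{An invariant length}

A \emph{length} is a function $\ell$ from arcs to $(0,\infty)$ that is additive under subdivision and continuous in the following sense: in each product chart, $\ell(\{y\}\times[a,b])$, taken to be $0$ when $a=b$, is continuous in $(y,a,b)$. It is \emph{invariant} if this quantity does not depend on $y$.

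\begin{lema}\label{length}
There is an invariant length.
\end{lema}

\begin{proof}
Choose finitely many product charts $O_i$ whose cubes $Q_i=[-1,1]^n$ cover $M$. Let $t_i$ be the last coordinate of $O_i$, and let $\psi_i$ be a continuous partition of unity, with $\psi_i$ compactly supported in $O_i$. Then
\[
\ell(I)=\sum_i\int_{I\cap O_i}\psi_i\,|dt_i|
\]
is a length. By compactness there is $c>0$ such that an arc of length at most $c$ that meets $Q_i$ lies in $2Q_i$, and so in a plaque. For every arc $I$ we have $\ell(f^jI)\to\infty$. Otherwise infinitely many $f^jI$ would be covered by a bounded number of plaques, and $I$ would be a point by Lemma \ref{contraction}(a).

Call arcs $I,I'$ \emph{asymptotic} if there is a homeomorphism $h\colon I\to I'$ with $d(f^jx,f^jhx)\to0$ uniformly in $x\in I$. This relation is preserved by $f^{-1}$, and it holds for two arcs $\{y\}\times[a,b]$ and $\{y'\}\times[a,b]$ of a product chart. For asymptotic arcs,
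\begin{equation}\label{ratio}
\ell(f^jI')/\ell(f^jI)\to1.
\end{equation}
To see this, cut $f^jI$ into at most $1+\ell(f^jI)/c$ arcs of length at most $c$. For large $j$, each piece and its image under $f^jhf^{-j}$ lie in a common cube $3Q_i$ and have close endpoints. By uniform continuity their lengths differ by at most $\theta_j$, where $\theta_j\to0$ does not depend on the piece. Summing gives \eqref{ratio}.

Fix an arc $I_0$. Let $\mu$ be a cluster point of the sequence of functions
\[
I\mapsto \ell(f^jI)/\ell(f^jI_0)
\]
in the compact product space $[0,\infty]^{\{\mathrm{arcs}\}}$. Then $\mu$ is additive, $\mu(I_0)=1$, and by \eqref{ratio} $\mu$ takes equal values on asymptotic arcs. Moreover:
\begin{enumerate}
\item[$(*)$] for every point $x$ and every arc $J$, there is an arc $I$ containing $x$ in its interior with $\mu(I)\leq\mu(J)$.
\end{enumerate}
Indeed, $W^s(x)$ contains an interior point $x'$ of $J$. For large $j$ the points $f^jx$ and $f^jx'$ share a stable plaque, so some arc around $x$ is asymptotic to a subarc of $J$.

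Taking $J=I_0$ in $(*)$ and using the compactness of arcs shows that $\mu$ is finite. If $\mu(J)=0$ for some $J$, the same argument gives $\mu(I_0)=0$; so $\mu$ is positive. Subdividing $I_0$ yields arcs $J$ with $\mu(J)$ arbitrarily small. By $(*)$, the quantity $\mu(\{y\}\times[a,b])$, which does not depend on $y$, is therefore continuous in $(a,b)$.
\end{proof}

\subsection{An almost periodic flow}

Suppose for now that the unstable foliation is oriented. Let $\phi_t$ move each point along its unstable leaf by signed $\mu$-length $t$. Using $\mu$ as last coordinate turns product charts into \emph{flow boxes}, in which $\phi_t(y,s)=(y,s+t)$. Since $M$ is compact, $\phi$ is a continuous flow defined for all times. Each $\phi_t$ preserves the stable foliation.

\begin{lema}\label{scaling}
If a homeomorphism $g$ preserves both foliations, there is $\kappa\neq0$ such that $g\phi_tg^{-1}=\phi_{\kappa t}$ for all $t$.
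\end{lema}

\begin{proof}
Write $g\phi_tx=\phi_{\tau(t,x)}gx$. In flow boxes $g$ has locally the form $(y,s)\mapsto(\alpha(y),\gamma(s))$. So for $t$ in a fixed neighborhood of $0$ we have $\tau(t,(y,s))=\gamma(s+t)-\gamma(s)$. For these $t$, the function $\tau$ is continuous and constant along stable leaves, hence independent of $x$ by Lemma \ref{dense}. It is then additive in $t$ near $0$, so it equals $\kappa t$ there, with $\kappa\neq0$ as $g$ is injective. The group law extends the identity to all $t$.
\end{proof}

In particular $f\phi_tf^{-1}=\phi_{\lambda t}$ for some $\lambda$, and $|\lambda|>1$ because backward iteration shrinks arcs to points. Put
\[
H_\eta=\{t\in\R:\phi_tx\in W^s_\eta(x)\text{ for all }x\in M\}.
\]
Then $H_\eta=-H_\eta$ and $H_\eta+H_{\eta'}\subset H_{\eta+\eta'}$. By Lemma \ref{contraction}(a),
\begin{equation}\label{shrink}
\lambda^jH_{2\eps}\subset H_\eta\quad\text{for all sufficiently large } j.
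\end{equation}

\begin{lema}\label{ap}
For every $\eta>0$ there is $T$ such that $H_\eta+[-T,T]=\R$.
\end{lema}

\begin{proof}
We first show that every $H_\eta$ contains a positive number. Let $W=W^s(w)$ be a stable leaf. It meets the arc $\phi_{[1,2]}w$, so $\phi_{t_0}W=W$ for some $t_0>0$. It also meets every orbit of $\phi$, so every stable leaf has the form $\phi_sW$. Hence $\phi_{t_0}$ maps every stable leaf to itself.

Given $x_0$, take a compact neighborhood $K$ of $x_0$ in its stable leaf. Cover $K\cup\phi_{t_0}K$ by a chain of $m$ compact pieces of stable plaques of flow boxes. For $s$ near $0$, its image under $\phi_s$ is again such a chain. So $x$ and $\phi_{t_0}x$ are joined by a chain of $m$ plaques whenever $x\in\phi_sK$ with $s$ near $0$, and these points $x$ fill a neighborhood of $x_0$. By compactness one value of $m$ works on all of $M$. Thus $d(f^j\phi_{t_0}x,f^jx)\to0$ uniformly in $x$. Since $f^j\phi_{t_0}=\phi_{\lambda^jt_0}f^j$, this gives $|\lambda|^jt_0\in H_\eta$ for large $j$.

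By \eqref{shrink}, choose $\beta>1$, a power of $|\lambda|$, with $\beta H_{2\eps}\subset H_\eps$. Then choose $a>0$ in $H_{\eps/\beta}$. For integers $|i|\leq\beta$ we have $ia\in H_\eps$, so $[-\beta a,\beta a]\subset H_\eps+[-a,a]$. The set $R=H_{2\eps}+[-a,a]$ therefore satisfies
\[
\beta R\subset H_\eps+H_\eps+[-a,a]\subset R.
\]
It contains a neighborhood of $0$, so $R=\R$. Multiply by a large power of $\lambda$ and use \eqref{shrink} to conclude.
\end{proof}

\subsection{The conjugacy}

\begin{proof}[Proof of Theorem \ref{teo3}]
Suppose first that the unstable foliation is oriented. Let $G$ be the closure of $\{\phi_t:t\in\R\}$ in the complete space $C(M,M)$ with the uniform metric. By Lemma \ref{ap}, for each $\eta>0$ all the maps $\phi_t$ lie within $\eta$ of a compact set $\{\phi_s:|s|\leq T\}$. Hence $G$ is compact. It is connected, commutative and closed under composition. If $\phi_{t_i}\to g$, any limit point of $\phi_{-t_i}$ is an inverse of $g$. So $G$ is a compact connected abelian group of homeomorphisms.

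The flow has a dense orbit by Lemma \ref{dense}, so $G$ acts transitively. Being abelian, it then acts freely. For any $p\in M$, the map $g\mapsto g(p)$ is therefore a homeomorphism $G\to M$. A compact connected abelian topological group that is an $n$-manifold is isomorphic to $\T^n$ (see \cite{P}). In this way we identify $M$ with $G=\T^n$.

By Lemma \ref{scaling}, $A(g)=fgf^{-1}$ is a continuous automorphism of $G$, and $f(g(p))=A(g)(f(p))$. In additive notation, $f(z)=Az+b$ with $A\in GL(n,\Z)$. An eigenvalue of modulus one would give nonzero vectors $v$ with $\sup_{j\in\Z}|A^jv|$ arbitrarily small, contrary to expansivity. So $A$ is hyperbolic. In particular $A-I$ maps $\T^n$ onto itself, so $f$ has a fixed point. Translation by this point conjugates $f$ to $A$.

It remains to see that the unstable foliation is orientable. If not, its orientation double cover $\hat M$ is connected. The natural lift $\hat f$ satisfies the same hypotheses as $f$. Indeed, expansivity passes to finite covers, sufficiently small product charts lift, and linearizing charts lift because $(u,v)\mapsto(u/2,2v)$ preserves the unstable orientation. The unstable foliation of $\hat f$ is oriented, so the above identifies $\hat M$ with the torus $G$. The deck involution $\sigma$ preserves both foliations and reverses the unstable orientation. Its constant in Lemma \ref{scaling} is thus negative with square $1$, that is, $\sigma\phi_t\sigma^{-1}=\phi_{-t}$. Hence $\sigma(z)=b'-z$ for some $b'\in\T^n$. Any solution of $2z=b'$ is then fixed by $\sigma$, which is impossible for a nontrivial deck transformation.
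\end{proof}

\end{document}
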